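\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bS}{\mathbf{S}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\F}[1]{\mathsf{F}^*(#1)}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\vect}{\mathrm{vec}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sW}{\mathsf{W}}

\title{Iterating Fusion without Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fusion of two relational structures joins nondeterministically chosen pairs of elements with compatible colors. For a context-free set of \emph{connected} structures, Bozga, Iosif and Zuleger proved that the closure under fusion has bounded tree-width exactly when it is context-free, and that this property is decidable. Monadic second-order properties of such closures can therefore be verified.

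We determine what happens without connectivity. First, the equivalence fails: a single structure with two components can have a closure of tree-width two that is not context-free, and context-freeness of the closure is undecidable. Second, verification remains possible: the closure of \emph{any} context-free set has a decidable counting monadic second-order theory if and only if it has bounded tree-width. The same holds for clique-width and vertex replacement, and when colors combine in an arbitrary finite commutative partial semigroup. The tree-width of a bounded closure exceeds that of the input by at most one, which is optimal. For the original rule of combining colors, deciding boundedness is PSPACE-complete for connected inputs and EXPTIME-complete in general.
\end{abstract}

\section{Introduction}

Tree-width and clique-width measure how well a structure can be described by a tree. Both come with a notion of grammar, namely \emph{hyperedge replacement} (HR) and \emph{vertex replacement} (VR). The language of such a grammar has bounded width and a decidable theory in \emph{monadic second-order logic} (MSO), even with modulo counting (CMSO)~\cite{CE12}. The usual way of verifying an infinite family of structures is thus to find a grammar for it.

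Bozga, Iosif and Zuleger~\cite{BIZ} consider families generated by \emph{fusion}, an operation that joins two structures along any non-empty matching between elements with disjoint colors. Their main theorem concerns the closure $\F\bS$ under fusion of an HR set $\bS$ of connected structures. It states that $\F\bS$ has bounded tree-width if and only if it is an HR set, and that this is decidable. They announce that the statement extends to disconnected structures, and leave other widths and other colorings for future work.

Disconnected structures behave differently, however. The components of one structure are supplied together, so their numbers and sizes are correlated, yet fusion can place them arbitrarily far apart. Moreover, two components of the same structure can never be joined to each other. We address three questions:
\begin{enumerate}
\item Does the theorem of~\cite{BIZ} hold without connectivity?
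\item Can closures of bounded width always be verified, also for clique-width and for more general colors?
\item How large can a bounded tree-width be, and how hard is it to decide boundedness?
\end{enumerate}
The answers are given by Theorems~\ref{thm:main} and~\ref{thm:sharp}:
\begin{enumerate}
\item Boundedness stays decidable, but it no longer implies context-freeness. Context-freeness of the closure becomes undecidable.
\item Yes. For every VR set $\bS$, the CMSO theory of $\F\bS$ is decidable exactly when $\F\bS$ has bounded clique-width. For HR sets, this is the same as bounded tree-width. Colors may combine by any commutative and associative partial operation. This is our main result. By the first answer, it cannot be proved by building a grammar for the closure.
\item The optimal bound is $\tw(\bS)+1$, whereas the additive term in~\cite{BIZ} is twice the number of colors. Boundedness is PSPACE-complete for connected HR sets and EXPTIME-complete for arbitrary ones.
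\end{enumerate}
We also show that both parts of the theorem of~\cite{BIZ} fail if colors are recomputed by MSO formul{\ae} after every fusion (Proposition~\ref{prop:dynamic}).

\paragraph*{Related Work}
Closures under fusion were first analyzed by Bozga, Bueri, Iosif and Zuleger~\cite{BBIZ}, in order to decide and estimate tree-width bounds for the Separation Logic of Relations. From that paper and from~\cite{BIZ} we take the construction of grid-like structures out of three compatible pairs and the fixpoint computation on multisets of three colors. For connected structures with the original coloring rule, their analysis of fusions along two pairs is also close to our notion of tameness and to the bound $\tw(\bS)+1$. The main new arguments are in Sections~\ref{sec:skeletons}--\ref{sec:notcf}.

Two other operations bear the same name. The fusion of Courcelle and Makowsky~\cite{CM} deterministically merges all elements of one color. Fusion grammars~\cite{KKL} consume pairs of complementary hyperedges, and Pshenitsyn~\cite{Psh} proved that their non-emptiness problem is decidable.

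Our decision procedure adapts three known ideas. Repairing disequalities by exchanging interchangeable objects is used for two-variable logic on data trees~\cite{BMSS}. The alternative between a bounded variable and simultaneous pumping of all variables is used for prequadratic Diophantine constraints~\cite{GMWK}. The connectivity criterion of Lemma~\ref{lem:link} is a min--max condition in the style of matroid intersection~\cite{Edm}, which we prove directly.

\section{Definitions}

\subsection{Structures and Fusion}

Structures are finite, non-empty and relational, and are considered up to isomorphism. The \emph{Gaifman graph} of a structure connects distinct elements that occur in a common tuple. Components, degree and tree-width refer to this graph. For a set $\bS$ of structures, $\tw(\bS)$ is the supremum of the tree-widths of its members.

Some unary relation symbols are designated as \emph{color symbols}. A \emph{color} is a set of color symbols, and $\col(u)$ is the set of those that hold at the element $u$. A \emph{discipline} is a partial product on colors that is commutative and associative: if one side of either identity is defined, then so is the other, and they are equal. Hence, if a multiset of colors has a defined product, so does each of its non-empty sub-multisets. The \emph{standard discipline}, used in~\cite{BIZ}, is the union of disjoint colors. Addition of valences up to a fixed maximum is another example.

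To \emph{join} a set of elements is to replace them by a single element, in all tuples, and to give this element the product of their colors. This is allowed only if the product is defined.

\begin{definition}
A \emph{fusion} of two disjoint structures is obtained from their union by joining each pair of a non-empty matching between their universes. The \emph{closure} $\F\bS$ is the least superset of $\bS$ that contains all fusions of disjoint copies of its members.
\end{definition}

\subsection{Context-Free Sets and Logic}

The HR operations act on structures in which finitely many constants name distinct elements. They are composition (disjoint union, followed by identifying elements with the same name), forgetting and bijective renaming. Nullary symbols denote a single element or a single tuple of named elements. A set of structures without constants is \emph{HR} if it is the set of values of the terms accepted by a tree automaton over finitely many of these operations. Letting several constants name one element does not add generative power, so the context-free sets of~\cite{BIZ} are HR.

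A set is \emph{VR} if it is the image of a recognizable set of finite trees under an MSO transduction. It has \emph{bounded clique-width} if it is contained in a VR set. For graphs, these are the usual notions~\cite{CE12}. A set has a \emph{decidable theory} if one can decide whether a given sentence has a model in it.

A \emph{$d$-pointed} structure comes with a sequence of $d$ distinct elements, its \emph{points}. For a fixed $r$, its \emph{type} consists of $d$ and of the CMSO formul{\ae} of quantifier rank and moduli at most $r$ that its points satisfy. There are finitely many types for each $d$. We use the following standard facts; see~\cite{CE12}, and also \cite{CE95} for (2), \cite{Cou95} for (3) and \cite{CM,Mak} for (4).

\begin{proposition}\label{prop:facts}
The following hold, and the constructions in (1)--(3) are effective.
\begin{enumerate}
\item VR sets have decidable CMSO theories. They are closed under union, under CMSO transductions and under forming all finite disjoint unions of members. Inverse images under CMSO transductions preserve CMSO-definability.
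\item A set is HR iff the incidence structures of its members, which have the tuples as additional elements, form a VR set. HR sets are VR and have bounded tree-width. VR sets of bounded degree are HR. The models of a CMSO sentence that have tree-width at most $k$ form an HR set.
\item For a VR set $\bS$ and a CMSO formula $\psi(X_1,\ldots,X_n)$, the vectors $(|X_1|,\ldots,|X_n|)$ of the assignments satisfying $\psi$ in members of $\bS$ form a semilinear set.
\item The type of the result of a disjoint union, of joining two points, or of ceasing to distinguish a point, is determined by the types of the arguments.
\end{enumerate}
\end{proposition}

Recall that a semilinear set is a finite union of \emph{linear} sets $b+\mathbb{N}p_1+\cdots+\mathbb{N}p_\ell$, with \emph{base} $b$ and \emph{periods} $p_i$. These are effectively the Presburger-definable sets, and the finite sums of members of a semilinear set again form such a set.

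\section{The Closure of Disconnected Sets under Fusion}

From now on, structures may be disconnected and the discipline is arbitrary, unless stated otherwise.

\begin{theorem}\label{thm:main}
Let $\bS$ be a VR set. The following conditions are equivalent, and it is decidable whether they hold:
\begin{enumerate}
\item[(A)] $\F\bS$ has bounded clique-width;
\item[(B)] $\F\bS$ has a decidable CMSO theory.
\end{enumerate}
The decision procedure in (B) is uniform in $\bS$. Moreover:
\begin{enumerate}
\item If $\bS$ is HR, these conditions hold iff $\F\bS$ has bounded tree-width, and iff $\tw(\F\bS)\le\tw(\bS)+1$.
\item If the members of $\bS$ are connected, these conditions hold iff $\F\bS$ is VR. In that case $\F\bS$ is effectively VR, and effectively HR if $\bS$ is HR.
\end{enumerate}
\end{theorem}

The second theorem shows that the first is sharp. In its last point, the input is a tree automaton over the HR operations defined above, and the alphabet is part of the input.

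\begin{theorem}\label{thm:sharp}
Assume the standard discipline.
\begin{enumerate}
\item There is a set $\bS$ consisting of one structure with two components, such that $\tw(\F\bS)\le2$ and $\F\bS$ is neither HR nor VR.
\item Given an HR set $\bS$ with $\tw(\F\bS)\le2$, it is undecidable whether $\F\bS$ is HR, and whether it is VR.
\item For each $k\ge1$ there is a connected structure of tree-width $k$ whose closure has tree-width $k+1$.
\item Deciding whether the closure of an HR set has bounded tree-width is EXPTIME-complete. It is PSPACE-complete if the input is promised to consist of connected structures.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:main} goes through a third condition, \emph{tameness}, which says that components of members of $\bS$ cannot be glued along a connected pattern with two independent cycles. Tameness is decidable (Section~\ref{sec:assemblies}), is equivalent to (A), and follows from (B) (Section~\ref{sec:width}).

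The main work is to derive (B) from tameness. We replace components by their types, and members of $\bS$ by vectors from a semilinear set (Section~\ref{sec:skeletons}). Two global requirements remain. The members of $\bS$ that are used must be linked to each other, which turns out to be a Presburger condition (Section~\ref{sec:link}). Also, no member may be joined to itself. We enforce this exactly for a few special objects and repair the remaining violations by exchanges (Section~\ref{sec:conflicts}). Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:notcf}, except for its last point, which is proved in Appendix~\ref{app}.

\subsection{Assemblies}\label{sec:assemblies}

We begin with a description of the closure that ignores the order of the fusions.

\begin{definition}
An \emph{assembly} over $\bS$ consists of finitely many disjoint copies of members of $\bS$, called \emph{blocks}, and a partition of their elements into classes with defined color products. Its \emph{value} is obtained by joining each class.

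The components of the blocks are \emph{pieces}, the classes with at least two elements are \emph{joints}, and the elements of joints are \emph{ports}. The \emph{pattern} is the bipartite multigraph on pieces and joints that has one edge for each port. The assembly is \emph{proper} if no joint contains two elements of one block. It is \emph{linked} if the pattern becomes connected when the pieces of each block are merged into one node.
\end{definition}

\begin{lemma}\label{lem:assembly}
$\F\bS$ is the set of values of the proper linked assemblies over $\bS$.
\end{lemma}
\begin{proof}
A fusion of the values of two proper linked assemblies merges pairs of classes, one from each side, and merges at least one pair. The resulting assembly is proper and linked.

Conversely, take a proper linked assembly with several blocks. The graph in which blocks are adjacent when they share a joint is connected, so some block can be removed without disconnecting it. The remaining assembly is proper and linked, and its value is in $\F\bS$ by induction. Pair each port of the removed block with the rest of its joint. By properness this is a matching. It is non-empty, and fusion along it gives the required value.
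\end{proof}

\begin{definition}
A set $\bS$ is \emph{tame} if each component of the pattern of each assembly over $\bS$, proper or not, has at most one cycle. Two parallel edges count as a cycle.
\end{definition}

Let $\bK$ be the set of components of members of $\bS$. Let $\bU$ be the set of values of the proper linked assemblies over $\bK$ whose pattern has at most one cycle, and let $\bT\subseteq\bU$ be the set of values of those whose pattern is a tree. Removing leaves shows that $\bT$ is the closure of $\bK$ under fusions along a single pair. To \emph{detach} a port is to put it in a class of its own, which always yields an assembly.

\begin{lemma}\label{lem:triples}
$\bS$ is not tame iff there are $\sA,\sB\in\bT$, distinct elements $a_1,a_2,a_3$ of $\sA$ and distinct elements $b_1,b_2,b_3$ of $\sB$, such that all three products $\col(a_i)\cdot\col(b_i)$ are defined.
\end{lemma}
\begin{proof}
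Joining three such pairs in disjoint copies of $\sA$ and $\sB$ gives a connected pattern with two independent cycles.

Conversely, take a component of a pattern with two independent cycles and keep only its pieces. Choose a spanning tree and detach all ports outside it. The value is some $\sA\in\bT$, and we let $\sB=\sA$. Let $u,v$ be two detached ports, and let $u',v'$ be the elements of $\sA$ formed by what remains of their joints. If $u'\ne v'$, use the triples $(u,u',v)$ and $(u',u,v')$. Otherwise $u,v,u'$ are disjoint parts of one joint, and we use $(u,v,u')$ and $(v,u',u)$.
\end{proof}

\begin{lemma}\label{lem:decide}
It is decidable whether a VR set is tame.
\end{lemma}
\begin{proof}
We follow~\cite{BIZ}. By Lemma~\ref{lem:triples}, it suffices to compute the set $\mathcal M$ of color multisets of at most three distinct elements of a member of $\bT$. Those that occur in $\bK$ are computable by Proposition~\ref{prop:facts}(1). Close them under the following rule: if $M+\gamma$ and $M'+\gamma'$ have been found and $\gamma\cdot\gamma'$ is defined, add the sub-multisets of $M+M'+\gamma\cdot\gamma'$ of size at most three.

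The rule is clearly sound. For completeness, choose at most three elements in a fusion along a single pair. Either they all lie on one side and differ from the joined element, or each side contains at most two of them besides the joined element. In the first case induction applies directly, and in the second the rule applies.
\end{proof}

\subsection{Tameness and Width}\label{sec:width}

\begin{lemma}\label{lem:U}
If $\bS$ is VR (resp.\ HR), then $\bU$ is effectively VR (resp.\ HR).
\end{lemma}
\begin{proof}
Selecting a component is a transduction, so $\bK=\tau(R)$ for a recognizable set $R$ of trees and a transduction $\tau$. Storing parameters in the labels, we may assume that $\tau$ has none. Each element of $\tau(t)$ is then a node of $t$ together with an index from a fixed finite set.

A member of $\bU$ is built by starting from one piece, repeatedly joining one element of a new piece to an element of an earlier piece, and finally joining at most one more pair. Encode this as a single tree. Hang the tree of each new piece below the node that carries the element of the earlier piece, record the index of that element, and mark the element of the new piece. Trees hung at the same node are chained in a list. Two further marks identify the last pair, if there is one. These encodings form a recognizable set.

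A CMSO transduction applies $\tau$ to each constituent tree and forms the equivalence generated by the recorded pairs. It checks that each class has a defined product and at most one element of each piece, and outputs the value. Products are CMSO-definable, since they depend only on the number of elements of each color up to a fixed threshold and modulus. The image is $\bU$. For HR sets, apply the same construction to incidence structures, where the transduction also merges equal tuples, and use Proposition~\ref{prop:facts}(2).
\end{proof}

The next two lemmas hold for arbitrary sets $\bS$.

\begin{lemma}\label{lem:tame}
If $\bS$ is tame, then all components of members of $\F\bS$ belong to $\bU$, and $\tw(\F\bS)\le\tw(\bS)+1$.
\end{lemma}
\begin{proof}
The components of the value of an assembly correspond to those of its pattern, which gives the first claim. Joining two disjoint structures along one pair does not raise the maximum of their tree-widths, so $\tw(\bT)\le\tw(\bS)$. Detaching a port on the cycle shows that each member of $\bU\setminus\bT$ arises from a member of $\bT$ by joining two elements. Put the joined element into every bag of a tree decomposition.
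\end{proof}

\begin{lemma}\label{lem:wild}
If $\bS$ is not tame, then no superset of $\F\bS$ has a decidable MSO theory.
\end{lemma}
\begin{proof}
Let $\mathcal W$ be the class of connected bipartite graphs of degree at most three. It is MSO-definable. Its MSO theory is undecidable, because it contains all walls, from which a transduction produces all grids~\cite{CE12}.

Take $\sA,\sB$ as in Lemma~\ref{lem:triples} and $W\in\mathcal W$. By K\H{o}nig's theorem, the edges of $W$ can be numbered with $1,2,3$ so that incident edges differ. Put a copy of $\sA$ on each vertex of one side and a copy of $\sB$ on each vertex of the other. Join $a_i$ and $b_i$ along each edge numbered $i$. Complete every piece to a block of its own by adding the missing components. The assembly is proper and linked, so its value is in $\F\bS$.

Partition the vertices of $W$ into ten sets such that distinct vertices of one set are at distance at least three. Let $X_1,\ldots,X_{10}$ be the unions of the corresponding copies. No tuple meets two copies from the same set, so the components of the Gaifman graph restricted to $X_j$ are exactly the copies that form $X_j$. Two copies intersect iff their vertices are adjacent in $W$. Thus a fixed MSO transduction, which guesses the $X_j$ and outputs the intersection graph of these components, produces every member of $\mathcal W$ from $\F\bS$. Taking inverse images reduces satisfiability over $\mathcal W$ to satisfiability over any superset of $\F\bS$.
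\end{proof}

\subsection{Skeleton Abstractions}\label{sec:skeletons}

Until the end of Section~\ref{sec:conflicts}, we fix a tame VR set $\bS$ and a CMSO sentence $\varphi$, and decide whether $\varphi$ has a model in $\F\bS$. Types refer to a number $r$ that bounds the quantifier rank and the moduli of $\varphi$.

For $d\le2$, compute a representative $[t]$ of each type $t$ of a $d$-pointed member of $\bU$. This is possible by Lemma~\ref{lem:U}: we can decide whether some pointed member has none of the types found so far, and if so search for one. Let $\Lambda$ be the set of these types with $d=1$. Let $\Theta$ be the set of pairs $\theta=(t_\theta,Z_\theta)$, where $t_\theta$ is one of these types and $Z_\theta\subseteq\Lambda$. We write $d_\theta$ for the number of points of $t_\theta$.

Under joining of points, all $1$-pointed types and the value ``undefined'' form a finite commutative semigroup. Hence we can compute $m\ge1$ such that $\lambda^m=\lambda^{2m}$ for all $\lambda\in\Lambda$. Write $a\equiv b$ if $a=b$, or if $a,b\ge m$ and $m$ divides $a-b$. Then $a\equiv b$ implies $\lambda^a=\lambda^b$.

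Consider a non-empty simple bipartite graph whose nodes are called pieces and joints, and whose edges are called ports. Suppose that each component has exactly one cycle, or is a tree with a designated \emph{root} piece. A node that is neither a root nor on a cycle has a \emph{parent}, its neighbor towards the root or the cycle. This defines children and subtrees. A joint is \emph{hanging} if it has a parent. The \emph{upper ports} of a piece are the edge to its parent, or its two edges on a cycle, taken in a specified order. A root has none.

\begin{definition}
A \emph{skeleton} is such a graph, with pieces labeled in $\Theta$ and hanging joints labeled in $\Lambda$, that satisfies the following conditions.
\begin{enumerate}
\item[(S1)] A $\theta$-piece has $d_\theta$ upper ports, and $Z_\theta$ is the set of labels of its children.
\item[(S2)] A hanging joint has at least one child, and its label is the product of the types $t_\theta$ of its children.
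\item[(S3)] Take a copy of $[t_\theta]$ for each $\theta$-piece that is a root, lies on a cycle, or is a child of a joint on a cycle. Joining their points as prescribed by the joints on cycles is allowed and yields a model of $\varphi$.
\end{enumerate}
\end{definition}

The \emph{kind} of a joint records whether it is hanging and, for each $\theta$, the number of its $\theta$-children up to $\equiv$. Conditions (S2) and (S3) depend on the children of a joint only through its kind. The structure in (S3) is the image of the skeleton under a CMSO transduction. So skeletons are CMSO-definable and, having tree-width at most two, they effectively form an HR set.

The vector $v=\vect(Q)$ of a set $Q$ of pieces has coordinates $v(\theta)$, the number of $\theta$-pieces in $Q$, and $v(\theta,\lambda)$, the total number of their $\lambda$-children. By (S1), it is \emph{admissible}, meaning that
\[
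v(\theta,\lambda)\ge v(\theta)\ \text{ if } \lambda\in Z_\theta \text{ and } v(\theta)>0,
\qquad v(\theta,\lambda)=0\ \text{ otherwise.}
\]

To \emph{transfer} a node to $y$ is to make $y$ its new parent. This is allowed if $y$ lies outside the subtree of the node, and it leaves the cycles and roots unchanged. The subtrees of siblings are disjoint. Hence, among the children of a node, at most one cannot be transferred to a given $y$. This observation shows that the distribution of children among equally labeled pieces is immaterial.

\begin{lemma}\label{lem:adjust}
Let $Q_1,\ldots,Q_n$ be disjoint sets of pieces of a skeleton. Let $v_1,\ldots,v_n$ be admissible vectors such that $\sum_i v_i=\sum_i\vect(Q_i)$ and $v_i(\theta)=\vect(Q_i)(\theta)$ for all $i$ and $\theta$. By transferring joints between equally labeled pieces of $\bigcup_iQ_i$, one obtains a skeleton in which $\vect(Q_i)=v_i$ for all $i$.
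\end{lemma}
\begin{proof}
If the vectors are not yet as required, there are $i,j,\theta,\lambda$ with $\vect(Q_i)(\theta,\lambda)>v_i(\theta,\lambda)$ and $\vect(Q_j)(\theta,\lambda)<v_j(\theta,\lambda)$. By admissibility, $Q_i$ has a $\theta$-piece with at least two $\lambda$-children, and $Q_j$ has a $\theta$-piece $y$. Transfer one of these children to $y$. This preserves (S1)--(S3) and reduces the total discrepancy.
\end{proof}

A \emph{decoration} of a member of $\bS$ gives each component a label $\theta$ and $d_\theta$ points, and labels some of its other elements, using exactly the labels in $Z_\theta$. We require that joining a copy of $[\lambda]$ to each element labeled $\lambda$ is allowed and turns the component into a structure of type $t_\theta$. This is a CMSO condition, by Proposition~\ref{prop:facts}(1). The vector of a decoration counts the $\theta$-components and the $\lambda$-labeled elements in them. It is admissible.

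By Proposition~\ref{prop:facts}(3), counting components through one element of each, the vectors of decorations form a computable finite union of linear sets $L_\kappa$. We assume that all periods are non-zero. After splitting according to which periods are used, we also assume that all vectors of $L_\kappa$ have the same non-zero coordinates.

\begin{definition}
A \emph{configuration} is a skeleton whose pieces are partitioned into \emph{groups}, where each group $g$ has a \emph{kind} $\kappa$ such that $\vect(g)\in L_\kappa$. A \emph{conflict} is a pair of ports with the same joint and with pieces in the same group. The configuration is \emph{linked} if merging the pieces of each group makes the skeleton connected.
\end{definition}

\begin{lemma}\label{lem:abstraction}
$\varphi$ has a model in $\F\bS$ iff there is a linked configuration without conflicts.
\end{lemma}
\begin{proof}
Take a proper linked assembly whose value satisfies $\varphi$. Its pattern is simple and, by tameness, has at most one cycle per component. Choose roots and order the upper ports. Label each hanging joint with the type of the structure assembled from the pieces in its subtree, pointed at that joint. Likewise, label each piece with the type of the structure assembled from its subtree, pointed at its upper ports, and with the set of labels of its children. All these structures belong to $\bT$. By Proposition~\ref{prop:facts}(4), we obtain a skeleton and a decoration of each block. Take the blocks as groups.

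Conversely, choose for each group a decorated member of $\bS$ with the same vector. Match its components with the pieces of the group, respecting labels. Apply Lemma~\ref{lem:adjust} to the singletons of these pieces, so that each piece has as many $\lambda$-children as its component has $\lambda$-labeled elements. These transfers stay within a group, so the configuration remains linked and free of conflicts.

Now substitute the components for the pieces. Induction from the leaves, using Proposition~\ref{prop:facts}(4), shows that each subtree has defined color products and assembles to a structure of the type given by its label. By (S3), we obtain a proper linked assembly whose value satisfies $\varphi$.
\end{proof}

\subsection{Linking the Groups}\label{sec:link}

A \emph{hub} of a configuration is a hanging joint, or the set of all joints on one cycle. The \emph{link graph} is the bipartite multigraph on groups and hubs with the following labeled edges. Each hanging joint labeled $\lambda$ has a $\lambda$-edge to the group of its parent. Each $\theta$-piece with $d_\theta\ge1$ gives a $\theta$-edge between its group and the hub of its upper ports. The configuration is linked iff its link graph is connected.

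The \emph{support} of a vertex of the link graph is the set of labels of its edges. The support of a group is determined by its kind. For a set $Y$ of labels, let $e_Y$ be the number of edges with labels outside $Y$. Let $c_Y$ be the number of components of the graph on the same vertices in which two vertices are adjacent when their supports share a label from $Y$. We call the configuration \emph{linkable} if
\[
c_Y\le e_Y+1\quad\text{for every set $Y$ of labels.}
\]
Here $c_Y$ is the number of vertices whose support misses $Y$, plus a number determined by which supports occur. Linkability is therefore a Presburger condition on the numbers of vertices with each support and of edges with each label.

\begin{lemma}\label{lem:link}
Every linked configuration is linkable. If there is a linkable configuration without conflicts, then there is a linked one without conflicts.
\end{lemma}
\begin{proof}
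Deleting the $e_Y$ edges from a connected link graph leaves at most $e_Y+1$ components, each contained in one of those counted by $c_Y$. This proves the first claim.

Consider equally labeled edges $gh$ and $g'h'$ in different components of the link graph. To \emph{swap} them, exchange the places of the two joints or pieces from which they arise, each keeping its children and each piece keeping its group. These nodes lie in different components of the skeleton, so the result is a configuration. The two edges become $gh'$ and $g'h$. Supports are unchanged. No conflict appears, since $g$ had no port in $h'$ and $g'$ had none in $h$. If both edges are bridges, the number of components stays the same, and the two sides of each bridge end up in different components. Otherwise the number of components decreases.

Starting from a linkable configuration without conflicts, use swaps to reach a link graph $G$ with the least possible number $c$ of components. Then every sequence of swaps from $G$ swaps only bridges. Let $Y$ be the set of labels that never occur in two different components in a graph reachable from $G$. Edges with labels in $Y$ are never swapped.

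Let $D$ be a cycle of $G$, or a path whose first and last edges have the same label $y\in Y$. No sequence of swaps uses an edge of $D$. Indeed, the first such edge would be a bridge. This is impossible for a cycle, and for a path the swap would put the two $y$-edges in different components. It follows that all labels on $D$ belong to $Y$. For if an edge of $D$ had a label $z\notin Y$, we could reach a graph in which $z$ occurs in two components, and swap that edge there.

Thus all edges with labels outside $Y$ are bridges, and deleting them leaves $c+e_Y$ components. Moreover, any two edges with the same label from $Y$ remain connected, so these components are exactly those counted by $c_Y$. Hence $c=c_Y-e_Y\le1$.
\end{proof}

\subsection{Removing Conflicts}\label{sec:conflicts}

It remains to decide whether there is a linkable configuration without conflicts. We first forbid conflicts at boundedly many places only.

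\begin{definition}
An \emph{$s$-relaxation} is a linkable configuration in which at most $s$ groups and joints in total are declared \emph{special}, the others being \emph{ordinary}, such that:
\begin{enumerate}
\item[(R1)] in each conflict, both the group and the joint are ordinary;
\item[(R2)] each piece adjacent to a special joint is a child of it or belongs to a special group.
\end{enumerate}
A piece of an ordinary group is \emph{pinned} if it has a special parent, and \emph{free} otherwise.
\end{definition}

By (R2), all children of pieces in ordinary groups are ordinary, and so are all neighbors of free pieces. The \emph{counters} of a relaxation are the numbers of ordinary groups of each kind, of ordinary joints of each kind and of free pieces with each label. They are indexed by a finite set $I$ that \emph{does not depend on $s$}. The \emph{census} of a relaxation consists of its counters and its \emph{size}, the number of nodes of the skeleton.

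\begin{lemma}\label{lem:census}
For each $s$, the censuses of the $s$-relaxations form an effectively semilinear set.
\end{lemma}
\begin{proof}
Number the special objects. Annotate a skeleton by writing on each special joint its number, and on each piece of a special group the number of that group. Condition (R2) and the absence of conflicts in special groups are first-order properties of the annotation. Let $Q$ be the set of pieces without a number, and let $w(\theta,i)$ count the $\theta$-pieces of $Q$ whose parent is the special joint $i$.

By Proposition~\ref{prop:facts}(3), the following data jointly range over an effectively semilinear set: the vectors of the special groups, $\vect(Q)$, $w$, the size, and the numbers of ordinary joints of each kind, of hubs with each support and of link graph edges with each label.

Let $L_\kappa^+$ be the semilinear set of pairs $(v,w')$ such that
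\[
v\in L_\kappa,\qquad \sum_\theta w'(\theta,i)\le1\ \text{ for all } i,\qquad \sum_i w'(\theta,i)\le v(\theta)\ \text{ for all }\theta .
\]
Guess a kind for each special group, and introduce a variable $n_\kappa$ for the number of ordinary groups of kind $\kappa$. Impose three Presburger conditions:
\begin{itemize}
\item the vector of each special group lies in the linear set of its kind;
\item $(\vect(Q),w)$ is a sum with exactly $n_\kappa$ terms from $L^+_\kappa$, for each $\kappa$;
\item the linkability inequalities hold, with the supports of groups read from their kinds.
\end{itemize}
Every $s$-relaxation satisfies them, and its census is a linear function of the data and the $n_\kappa$.

Conversely, suppose that they hold. Create one group for each term $(v,w')$ of the sum. Distribute $Q$ so that this group gets $v(\theta)$ pieces labeled $\theta$, of which $w'(\theta,i)$ are children of the special joint $i$. Then (R1) holds. Lemma~\ref{lem:adjust} gives each group its vector $v$. It transfers only ordinary joints between pieces of $Q$, so it preserves (R1), (R2) and all the data above. The result is an $s$-relaxation with the prescribed census.
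\end{proof}

The remaining conflicts can be removed when every non-zero counter is proportional to the size.

\begin{lemma}\label{lem:repair}
Fix $s,c\in\mathbb N$ and let $M$ be sufficiently large. Suppose that an $s$-relaxation has size at most $cM$, and that each of its counters is $0$ or at least $M$. Then there is a linkable configuration without conflicts.
\end{lemma}
\begin{proof}
We proceed in three steps. Each preserves the labels, the cycles and the kinds of all joints and groups, hence linkability. Each affects only ports of ordinary groups in ordinary joints, and so preserves (R1), (R2) and the census. Below, ``bounded'' means bounded independently of $M$.

\emph{Step 1: bounding the ordinary joints.} Let $h=c+s+2m$, and suppose that an ordinary joint $x$ has more than $h$ children labeled $\theta$. There are at least $M$ ordinary joints of its kind, so one of them, say $y$, has at most $c$ children. Having the same kind as $x$, it has at least $m$ children labeled $\theta$.

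By (R1), at most $s$ children of $x$ belong to special groups, and at most one child cannot be transferred to $y$. So we can transfer to $y$ exactly $m$ of the $\theta$-children of $x$, all from ordinary groups. Both kinds are preserved, and $y$ now has at most $c+m\le h$ children. The total excess over $h$ decreases. By repeating this, we give every ordinary joint a bounded number of ports.

\emph{Step 2: bounding the ordinary groups.} Consider the ordinary groups of a kind $\kappa$, if there are any. Write each of their vectors as the base of $L_\kappa$ plus a sum of periods. The entries of all these vectors add up to at most $cM$, so there are at most $cM$ occurrences of periods.

By (R1), a group has at most $s$ pinned pieces. Let it keep its base and at most $s$ of its periods, chosen so that each coordinate $\theta$ of their sum is at least the number of its pinned $\theta$-pieces. Deal out all other occurrences of periods evenly among the groups of kind $\kappa$. There are at least $M$ of these, so each receives at most $c$ more periods.

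This assigns to the groups bounded vectors in $L_\kappa$ with the same total as before. Leave the pinned pieces in their groups, and redistribute the free pieces to match the new coordinates $\theta$. Lemma~\ref{lem:adjust} then corrects the other coordinates. The number of ports of each joint is unchanged.

\emph{Step 3: exchanging pieces.} There is now a bound $C$ on the numbers of ports of ordinary joints, and of pieces and ports of ordinary groups. Take a conflict, with group $g$ and joint $j$. Both are ordinary. Since $j$ has at most one parent, one of the two ports is an upper port, of some $\theta$-piece $P$. This piece has parent $j$ or lies on a cycle, so it is free. Hence there are at least $M$ free $\theta$-pieces.

At most $C^3$ of them belong to a group with a port in a joint adjacent to $P$. At most $C^2$ of them are adjacent to a joint in which $g$ has a port. If $M>C^3+C^2$, we can choose a free $\theta$-piece $P'$ with neither property. Let $g'\ne g$ be its group.

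Apply Lemma~\ref{lem:adjust} to $\{P\}$ and $\{P'\}$ in order to exchange their vectors. Then move $P$ to $g'$ and $P'$ to $g$. The vectors of both groups are as before. In a joint that was adjacent to $P$, at most one port of $g$ is replaced by a port of $g'$, and $g'$ had no port there. The symmetric statement holds for $P'$, and other joints are unaffected. So no conflict is created. At $j$ the replacement does take place, which destroys the chosen conflict. The bound $C$ remains valid, so we can repeat this until no conflict is left.
\end{proof}

\begin{lemma}\label{lem:algorithm}
It is decidable whether there is a linkable configuration without conflicts.
\end{lemma}
\begin{proof}
For $J\subseteq I$, let $\Sigma(s,J)$ be the set of censuses of $s$-relaxations whose counters in $J$ are zero. The procedure $\mathsf{Test}(s,J)$ writes $\Sigma(s,J)$ as a finite union of linear sets, using Lemma~\ref{lem:census}, and continues as follows.
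\begin{enumerate}
\item If, in one of these linear sets, the sum of the periods is positive at every counter outside $J$, it accepts.
\item Otherwise, let $B$ be the largest entry of a base, or $0$ if there is none. It accepts iff $\mathsf{Test}(s+3B,J\cup\{i\})$ accepts for some $i\in I\setminus J$.
\end{enumerate}
The recursion has depth at most $|I|$. We claim that $\mathsf{Test}(0,\emptyset)$ solves the problem.

Suppose that some call accepts in case 1, for a linear set with base $b$ and sum of periods $p$. The censuses $b+Mp$, for $M\ge1$, satisfy the hypothesis of Lemma~\ref{lem:repair} with a constant $c$ independent of $M$. So the required configuration exists.

Conversely, we show by induction on $|I\setminus J|$ that $\mathsf{Test}(s,J)$ accepts whenever some $s$-relaxation without conflicts has its census in $\Sigma(s,J)$. Suppose that case 1 does not apply. Then each linear set is constant at some counter outside $J$, so some counter $i\notin J$ of this relaxation is at most $B$.

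If $i$ counts groups, declare them special. If it counts free pieces, declare their groups special. If it counts joints, declare them special, together with the groups of the at most two neighbors of each that are not its children. This adds at most $3B$ special objects and preserves (R2), while (R1) holds since there are no conflicts. Counter $i$ becomes zero and no counter increases. The induction hypothesis applies.

A linkable configuration without conflicts is a $0$-relaxation, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\bS$ is tame. By Lemmas~\ref{lem:U} and~\ref{lem:tame}, $\F\bS$ is contained in the VR set of finite disjoint unions of members of $\bU$, so (A) holds. Lemmas~\ref{lem:abstraction}, \ref{lem:link} and~\ref{lem:algorithm} give (B), uniformly in $\bS$. If $\bS$ is not tame, then (A) and (B) fail, by Lemma~\ref{lem:wild} and Proposition~\ref{prop:facts}(1). Both are therefore equivalent to tameness, which is decidable by Lemma~\ref{lem:decide}.

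For point 1, tameness implies $\tw(\F\bS)\le\tw(\bS)+1<\infty$, and bounded tree-width implies (A) by Proposition~\ref{prop:facts}(2). For point 2, if $\bS$ is tame and its members are connected, then $\F\bS=\bU$ by Lemma~\ref{lem:assembly}, and Lemma~\ref{lem:U} applies. Conversely, a VR closure satisfies (A).
\end{proof}

\subsection{Tree-width Bounded Closures Need Not Be Context-free}\label{sec:notcf}

We use the standard discipline with color symbols $p,q$, and two further unary symbols $x,y$. Let $\sX$ be a star with two leaves whose center is labeled $x$, and let $\sY$ be a star with three leaves whose center is labeled $y$. Centers have color $\{p\}$ and leaves have color $\{q\}$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
Let $\bS=\{\sX\uplus\sY\}$. Each joint consists of one center and one leaf, and each piece has one center. A component of a pattern thus has at most as many joints as pieces, hence at most as many edges as nodes. So $\bS$ is tame and $\tw(\F\bS)\le2$. Degrees in $\F\bS$ are at most four, so it suffices to show that $\F\bS$ is not HR.

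For $b\in\{2,3\}$, let $T_b(N)$ be a $b$-ary tree with $N$ nodes in which the $b$ subtrees below each node, possibly empty, differ in size by at most one. A subtree of size $n$ has immediate subtrees of sizes within $1$ of $n/b$. Hence a subtree at depth $d$ has size within $2$ of $N/b^d$.

Take $N$ copies of $\sX\uplus\sY$. Assemble the copies of $\sX$ so that their centers form $T_2(N)$, and the copies of $\sY$ so that their centers form $T_3(N)$. This assembly is proper and linked. Let $\sA_N\in\F\bS$ be its value.

Suppose that a tree automaton whose terms use $k$ constants generates $\F\bS$. We may assume that each state determines the constants in use. Call an element of the value of a term $t$ \emph{inner} if no constant names it. Let $a(t)$ and $a'(t)$ count the inner elements labeled $x$ and $y$, respectively. A context does not alter inner elements, and each member of $\F\bS$ has equally many $x$-elements and $y$-elements. By fixing one accepting context for each useful state, we obtain a bound on $|a(t)-a'(t)|$ that holds for all subterms $t$ of accepted terms.

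The quantity $a$ is zero on nullary symbols, is additive under composition and grows by at most $k$ under unary operations. So an accepted term for $\sA_N$ has a subterm $t_N$ with
\[
N/4\le a(t_N)\le N/2+k .
\]
The inner $x$-elements of $t_N$ form a subset of $T_2(N)$. Each tree edge leaving this subset ends in a named element, so there are at most $4k$ such edges. The indicator function of the subset is a signed sum of indicator functions of subtrees: one for each of these edges, and possibly the whole tree. The same holds for the $y$-elements. Hence
\[
\frac{a(t_N)}{N}=\sum_i\pm2^{-d_i}+O(1/N),\qquad
\frac{a'(t_N)}{N}=\sum_i\pm3^{-d'_i}+O(1/N),
\]
where each sum has at most $4k+1$ terms.

Let $N\to\infty$ along a subsequence on which the numbers of terms and the signs are constant, and each depth is constant or tends to infinity. Both ratios converge, and their limits are equal because $a(t_N)-a'(t_N)$ is bounded. The common limit can be written with a power of $2$ as denominator and also with a power of $3$, so it is an integer. But it lies in $[1/4,1/2]$, a contradiction.
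\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
We reduce from the undecidable problem of whether a context-free language $L\subseteq\{0,1\}^+$ equals $\{0,1\}^+$. Let $\sW_w$ be a directed path spelling $w$, all of whose elements have color $\{p,q\}$. Let $\bD_L$ consist of the disjoint unions of one path $\sW_w$ with $w\in L$, any number of further paths $\sW_{w'}$ with $w'\in\{0,1\}^+$, and any number of members of $\F{\{\sX,\sY\}}$. The last set is HR by Theorem~\ref{thm:main}(2), so
\[
\bS_L=\bD_L\cup\{\sX\uplus\sY\uplus\sW_w\mid w\in\{0,1\}^+\}
\]
is effectively HR. The paths are never joined to anything. By Lemma~\ref{lem:assembly}, each other component of a member of $\F{\bS_L}$ belongs to $\F{\{\sX,\sY\}}$. So $\F{\bS_L}$ has tree-width at most two and bounded degree.

If $L=\{0,1\}^+$, then $\F{\bS_L}=\bD_L$ is HR. Otherwise, choose $w\notin L$. The members of $\F{\bS_L}$ in which every path $\sW_{w'}$ has $w'=w$ form the set $\F{\{\sX\uplus\sY\uplus\sW_w\}}$. Selecting these members and deleting their copies of $\sW_w$ is an MSO transduction with image $\F{\{\sX\uplus\sY\}}$. By point 1, $\F{\bS_L}$ is not VR.
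\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(3)]
Delete one edge $uv$ from the complete graph $K_{k+2}$. The result has tree-width $k$. Give $u$ the color $\{p\}$, $v$ the color $\{q\}$ and all other vertices the color $\{p,q\}$. All patterns have degree at most two, so the closure has tree-width at most $k+1$. Fusing two copies along two pairs yields a graph with a $K_{k+2}$ minor, whose tree-width is at least $k+1$.
\end{proof}

Finally, we consider colors defined by MSO formul{\ae}, as proposed in~\cite{BIZ}. If the formul{\ae} are evaluated once, in the members of $\bS$, then Theorem~\ref{thm:main} applies, by closure under transductions. If they are evaluated anew in every structure that is built, both parts of the theorem of~\cite{BIZ} fail. The proof is in Appendix~\ref{app}.

\begin{proposition}\label{prop:dynamic}
Suppose that fusion joins elements with disjoint colors, and that colors are recomputed by MSO formul{\ae} after each fusion. Then the closure of a finite set of labeled paths can consist of paths without being VR. Given such a finite set and the formul{\ae}, it is undecidable whether the closure has bounded tree-width.
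\end{proposition}

\section{Conclusions and Future Work}

One decidable condition on gluing patterns determines whether the closure of a context-free set has bounded width and whether it has a decidable CMSO theory. For connected structures it also determines whether the closure is context-free. For disconnected structures, no decidable condition does.

We have not estimated the running time of the procedure of Lemma~\ref{lem:algorithm}, and the complexity of checking a fixed sentence remains open. Our undecidability proof for context-freeness uses infinite sets $\bS$, so the case of finite sets also remains open.

\appendix
\section{Proofs}\label{app}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(4)]
The problem is to decide tameness. Both complexity classes are closed under complement.

\emph{Upper bound for connected inputs.} Given colors $\gamma_1,\ldots,\gamma_d$ with $d\le4$, one can test in polynomial time whether some member of $\bS$ has distinct elements $u_i$ with $\col(u_i)\subseteq\gamma_i$. To do so, extend the states of the automaton by recording whether each $u_i$ is absent from the current subterm, is named by a given constant, or has been forgotten. Different $u_i$ never have the same name. At a composition, $u_i$ may occur on both sides only under the same name, and it must do so if its name is shared. At the leaves, check that $u_i$ receives no color symbol outside $\gamma_i$. Then test non-emptiness.

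A connected multigraph with two independent cycles contains a connected subgraph of minimum degree two with exactly two independent cycles. This subgraph consists of at most two nodes of degree three or four, and at most three paths between them. So $\bS$ is not tame iff there is a bipartite multigraph of this form, with colors on its edges, such that the colors around each joint are pairwise disjoint and those around each piece pass the above test. Guess the colors around the branching nodes, and then guess each path one edge at a time. This takes polynomial space, and Savitch's theorem applies.

\emph{Upper bound in general.} Track three elements as above. In addition, record their current colors and the partition into components of the named and the tracked elements. This gives exponentially many states and yields the initial multisets of Lemma~\ref{lem:decide}. The fixpoint in that lemma ranges over exponentially many multisets.

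\emph{Lower bound for connected inputs.} Take a polynomial-space Turing machine and an input word. Encode the configurations by bit strings of length $\ell$, so that a step $w\vdash w'$ is recognized by a word automaton of polynomial size reading $w$ and $w'$ in parallel. Let $w_0$ be the initial configuration and $w_f$ the unique accepting one. Define the colors
\[
\mathrm{out}(w)=\{\mathsf o\}\cup\{(j,w[j])\mid j\le\ell\},\qquad
\mathrm{in}(w)=\{\mathsf i\}\cup\{(j,1-w[j])\mid j\le\ell\},
\]
where $w[j]$ is the $j$-th bit of $w$. Two such colors are disjoint iff they are $\mathrm{in}(w)$ and $\mathrm{out}(w)$ for the same $w$.

For each step $w\vdash w'$, let $\bS$ contain an edge whose ends have colors $\mathrm{in}(w)$ and $\mathrm{out}(w')$. Let it also contain a path $\mathsf H$ with four elements, two colored $\mathrm{out}(w_0)$ and two colored $\mathrm{in}(w_f)$. An automaton of polynomial size generates $\bS$ by adding the color symbols one position at a time.

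If the machine accepts, then two copies of its run attached to $\mathsf H$ give two independent cycles. Conversely, suppose that a pattern contains a subgraph of the form described above. All joints have degree two, so a branching node is a copy of $\mathsf H$, and one of its edges in the subgraph has color $\mathrm{out}(w_0)$. Following the subgraph from this edge to the next copy of $\mathsf H$ spells out a run from $w_0$ to $w_f$.

\emph{Lower bound in general.} Non-emptiness of deterministic tree-walking automata on binary trees is EXPTIME-hard~\cite{Boj}. We may assume that the automaton starts at the root and accepts at the root, in a unique state without transitions. Let $G_t$ be its configuration graph on a tree $t$. Out-degrees are at most one and the accepting configuration is a sink. So the initial and the accepting configurations lie in the same component iff $t$ is accepted.

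Give all configurations the color $\{p,q\}$. Attach two new neighbors, colored $\{p\}$ and $\{q\}$, to the initial configuration, and two more to the accepting one. The set $\bS$ of these structures is generated by a tree automaton of polynomial size, whose constants name the configurations at the current node and at its neighbors. If no tree is accepted, all patterns have degree at most two and $\bS$ is tame. Otherwise some component has two elements colored $\{p\}$ and two colored $\{q\}$, and $\bS$ is not tame by Lemma~\ref{lem:triples}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dynamic}]
A tag system has an initial word $w_0$, a number $\nu\ge1$ and a non-empty word $\pi(a)$ for each letter $a$. While the current word has at least $\nu$ letters, the system reads its first letter $a$, appends $\pi(a)$ and deletes the first $\nu$ letters.

We use directed paths with letters on their edges and unary labels $\mathit{start}$, $\mathit{end}$ and $\mathit{mark}$. The set $\bS$ contains a path spelling $w_0$ whose first element is labeled $\mathit{start}$. Its other members are called \emph{tiles}. They are the paths spelling the words $\pi(a)$, with last element labeled $\mathit{end}$, and a single element labeled $\mathit{mark}$.

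The color symbols are $p$, $q$ and one symbol $c_E$ for each tile $E$. The first element of the tile $E$ has color $\{p,c_E\}$. A \emph{socket for $E$} has color $\{q\}\cup\{c_{E'}\mid E'\ne E\}$. All other elements have all color symbols. So the only possible joins are between a socket for $E$ and the first element of $E$.

In a path beginning with $\mathit{start}$, the \emph{head} is the first unmarked element whose distance from the start is a multiple of $\nu$. If the head exists and is followed by at least $\nu$ edges, the path has exactly one socket, defined as follows. If the numbers of marks and ends have the same parity, the last element is a socket for the tile of $\pi(a)$, where $a$ labels the edge leaving the head. Otherwise the head is a socket for the mark tile. There are no other sockets. These colors are MSO-definable. The closure consists of the tiles and of the paths that record the run of the tag system, with two fusions per step.

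Take $\nu=1$, $w_0=ab$, $\pi(a)=aa$ and $\pi(b)=b$. The paths beginning with $\mathit{start}$ spell prefixes of $aba^2ba^4b\cdots$. Those ending in $b$ have $2^{n+1}+n$ edges, for $n\ge0$. These numbers do not form a semilinear set, so the closure is not VR, by Proposition~\ref{prop:facts}(3).

For $\nu=2$, it is undecidable whether a given letter $h$ not in $w_0$ is ever appended~\cite{CoM}. Modify the coloring so that all elements have the empty color in any structure that contains both $\mathit{start}$ and $h$. If $h$ is never appended, the closure consists of paths. Otherwise it contains a path with at least three elements whose copies can be fused without restriction. Adding one copy at a time, we can carry out the construction of Lemma~\ref{lem:wild}, so the tree-width is unbounded.
\end{proof}

\end{document}
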